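\documentclass[12pt]{amsart}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{a4wide}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcounter{maintheorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainth}[maintheorem]{Theorem}
\newtheorem*{mainthprime}{Theorem A$^\prime$}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{question}{Question}
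\numberwithin{equation}{section}

\title[Discontinuous coordinate functionals of filter bases]{Filter bases with discontinuous\\ coordinate functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct in ZFC a filter with respect to which every separable infinite-dimensional Banach space has a basis with no continuous coordinate functional. This settles, in the negative, Kadets' problem on the automatic continuity of coordinate functionals of filter bases. De Rancourt, Kania, and Swaczyna proved that continuity holds for analytic filters. We show that their theorem is optimal within the projective hierarchy: in the constructible universe it fails for a coanalytic filter. We also construct in ZFC a basis of $\ell_1$ with respect to an ultrafilter, all of whose coordinate functionals are discontinuous.
\end{abstract}

\maketitle

\section{Introduction}

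Let $(e_n)_{n=1}^\infty$ be a sequence in a Banach space $X$ over the field $\IK$ of real or complex numbers, and let $\FF$ be a filter on $\IN=\{1,2,\dots\}$. (All our filters are proper and contain the Fr\'echet filter of cofinite sets.) For $a\in\IK^\IN$ write $S_na=\sum_{i\leq n}a_ie_i$. We call $a$ an $\FF$-\emph{expansion} of $x\in X$ if $\{n\colon \|x-S_na\|<\varepsilon\}\in\FF$ for every $\varepsilon>0$. The sequence $(e_n)_{n=1}^\infty$ is an $\FF$-\emph{basis} if every $x\in X$ has exactly one $\FF$-expansion $(e_n^*(x))_{n=1}^\infty$. The \emph{coordinate functionals} $e_n^*$ are then linear and satisfy $e_n^*(e_m)=\delta_{nm}$.\smallskip

For the Fr\'echet filter these are the Schauder bases, and the functionals $e_n^*$ are continuous by Banach's theorem. Kadets asked whether the same is true for other filters (see \cite{CGK,GanichevKadets}). The known partial answers are all positive.
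\begin{itemize}
\item Kochanek \cite{Kochanek} proved continuity for filters generated by fewer than $\mathfrak p$ sets, where $\mathfrak p$ is the pseudo-intersection number. Kania and Swaczyna \cite{KS} proved it for projective filters, using large cardinals.
\item De Rancourt, Kania, and Swaczyna \cite[Theorem A]{RKS} proved it in ZFC for analytic filters, and so for the filter $\FF_{\rm st}$ of sets of density one. They also proved it for $\mathbf\Sigma^1_n$-filters, provided that all $\mathbf\Delta^1_n$-sets have the Baire property \cite[Theorem A$^\prime$]{RKS}.
\item Avil\'es, Rosendal, Taylor, and Tradacete \cite{ARTT}, building on \cite{RKS}, showed that a filter basis has continuous coordinate functionals if and only if it is a basis with respect to some Borel filter. They also observed that some spaces without a Schauder basis have a filter basis, because a finite-dimensional decomposition gives rise to one.
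\end{itemize}
The problem for arbitrary filters is Question 1 of \cite{RKS}, and it is restated as open in \cite[Section 1.2]{ARTT}. As far as we know, no counterexample was available even under additional axioms.\smallskip

Our first main result shows that continuity fails in every separable infinite-dimensional space, and that one filter serves for all of them. It is a theorem of ZFC.

\begin{mainth}\label{T:A}
Let $\GG$ be any filter on $\IN$ other than the Fr\'echet filter. There is a filter $\FF\subset\GG$ such that every separable infinite-dimensional Banach space $X$ has an $\FF$-basis $(e_n)_{n=1}^\infty$ with
\begin{equation}\label{E:tails}
\overline{\spn}\{e_n\colon n\geq m\}=X\qquad(m\in\IN).
\end{equation}
In particular, no non-trivial finite linear combination of the coordinate functionals is continuous.
\end{mainth}

The last assertion holds because such a combination is non-zero and vanishes on the span of a tail of the basis. By Banach's theorem the Fr\'echet filter has to be excluded. Taking $\GG=\FF_{\rm st}$, which is a meagre null subset of the Cantor set $\Delta=\{0,1\}^\IN$, we see that neither the Baire property nor the measurability of the filter can replace analyticity.

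\begin{corollary}
Every separable infinite-dimensional Banach space, with or without the approximation property, has a filter basis. The filter can be chosen meagre and of measure zero, and all the coordinate functionals discontinuous.
\end{corollary}

In G\"odel's constructible universe the construction can be carried out definably.

\begin{mainthprime}
Assume $V=L$. For every separable infinite-dimensional Banach space $X$ there are a coanalytic filter $\FF$ and an $\FF$-basis of $X$ that satisfies \eqref{E:tails}.
\end{mainthprime}

Under Martin's Axiom and the negation of the Continuum Hypothesis, all $\mathbf\Sigma^1_2$-sets have the Baire property \cite{MartinSolovay}, so \cite[Theorem A$^\prime$]{RKS} applies to all coanalytic filters. Hence the analytic filters form the largest class $\mathbf\Sigma^1_n$ or $\mathbf\Pi^1_n$ for which ZFC proves automatic continuity.

\begin{corollary}
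If ZFC is consistent, then it does not decide whether all bases with respect to coanalytic filters have continuous coordinate functionals.
\end{corollary}

The filters above are small, and an ultrafilter basis can never satisfy \eqref{E:tails} (see Section~\ref{S:closing}). Our second main result, again in ZFC, shows that continuity fails for ultrafilters all the same.

\begin{mainth}\label{T:B}
There are an ultrafilter $\UU$ on $\IN$ and a $\UU$-basis of $\ell_1$ none of whose coordinate functionals is continuous.
\end{mainth}

The idea of the proofs is as follows. We build a sequence for which every vector has continuum many expansions, each converging outside one branch of a tree. The expansions of zero whose partial sums are bounded outside $k$ branches form a space of dimension at most $k$. This bound lets us select branches one at a time so that every vector acquires an expansion while zero acquires no non-trivial one.

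Three ingredients are borrowed. The minimisation in Lemma~\ref{L:step} is modelled on Hrushovski's use of predimensions \cite{Hrushovski}. Lemma~\ref{L:rep} is a form of the representing indices known from Terenzi's work on strong Markushevich bases (see \cite{Vershynin}). For Theorem A$^\prime$ we use Vidny\'anszky's formulation \cite{Vid} of the coding method of Erd\H os, Kunen, Mauldin, and Miller \cite{Miller}. Our descriptive set-theoretic terminology follows \cite{Kechris}, and $\cc$ denotes the cardinality of the continuum.

\section{Proofs of Theorems~\ref{T:A} and A$^\prime$}\label{S:A}

We begin with the selection of branches, in an abstract form that will also be used for Theorem~\ref{T:B}. Suppose that we are given
\begin{itemize}
\item vector spaces $N\subset E$ and a set $\Gamma\subset E$ with $|\Gamma|\leq\cc$ and $E=N+\spn\Gamma$;
\item a set $\BB$, each element of which carries a \emph{label} from $\Delta$;
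\item for each finite $F\subset\BB$ a seminorm $\rho_F\colon E\to[0,\infty]$ (the value $\infty$ is allowed), with $\rho_G\leq\rho_F$ whenever $F\subset G$.
\end{itemize}
For $H\subset\BB$ let $\rho_H$ be the infimum of the $\rho_F$ over finite $F\subset H$. This is again a seminorm. Put
\[
K(H)=\{v\in E\colon\rho_H(v)=0\},\qquad N(H)=\{v\in N\colon\rho_H(v)<\infty\}.
\]
Thus $N(H)$ is the union of the spaces $N(F)$ over finite $F\subset H$. We call these data a \emph{selection system} if the following two conditions hold.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\dim N(F)\leq|F|$ for every finite $F\subset\BB$.
\item\label{S2} For every $v\in\Gamma$ there are $p_\zeta\in\BB$ with label $\zeta$ and $v_\zeta\in v+N$ ($\zeta\in\Delta$) such that $\rho_{\{p_\zeta\}}(v_\zeta)=0$ and, for each finite $F\subset\BB$ and each finite-dimensional subspace $M\subset E$,
\[
\rho_{F\cup\{p_\zeta\}}=\rho_F\ \text{ on }M\quad\text{for all but countably many }\zeta.
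\]
\end{enumerate}
A set $H\subset\BB$ is \emph{independent} if $N\cap K(H)=\{0\}$. By \ref{S1}, the empty set is independent. An element $p\in\BB$ is \emph{safe} for $H$ if $H\cup\{p\}$ is independent and $\rho_{H\cup\{p\}}=\rho_H$ on $N(H)$. In the next three statements a selection system is fixed.

\begin{lemma}\label{L:step}
Let $H\subset\BB$ be independent, let $v\in\Gamma\setminus(N+K(H))$, and let $p_\zeta$ be as in \ref{S2}. Then $p_\zeta$ is safe for $H$ for all $\zeta$ outside a set of cardinality at most $|H|+\aleph_0$.
\end{lemma}

\begin{proof}
For a finite $F\subset H$ consider all sets $F^+=F\cup\{p_\eta\colon\eta\in Y\}$, where $Y\subset\Delta$ is finite and non-empty. Choose one for which the non-negative integer $|F^+|-\dim N(F^+)$ is smallest, pick $\eta(F)$ in the corresponding set $Y$, and put
\[
M_F=N(F^+)+\IK v_{\eta(F)}.
\]
By \ref{S2}, for all $\zeta$ outside a set of cardinality at most $|H|+\aleph_0$ we have $\rho_{G\cup\{p_\zeta\}}=\rho_G$ on $M_F$ for all finite $F,G\subset H$. Fix such a $\zeta$ and write $p=p_\zeta$. Then
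\begin{equation}\label{E:same}
\rho_{H\cup\{p\}}=\rho_H\quad\text{on every }M_F.
\end{equation}
Since $N(F)\subset M_F$, the two seminorms agree on $N(H)$.

We have $v_\zeta\notin M_F$, for otherwise \eqref{E:same} would give $v_\zeta\in K(H)$, and so $v\in N+K(H)$. Therefore $v_\zeta-v_{\eta(F)}$ belongs to $N(F^+\cup\{p\})$ but not to $N(F^+)$. By the choice of $F^+$, we have $\dim N(F^+\cup\{p\})\leq\dim N(F^+)+1$. It follows that
\[
N(F\cup\{p\})\subset N(F^+\cup\{p\})=N(F^+)+\IK(v_\zeta-v_{\eta(F)})\subset M_F+\IK v_\zeta.
\]

Now let $w\in N\cap K(H\cup\{p\})$. Then $w\in N(F\cup\{p\})$ for some finite $F\subset H$, so $w=w'+\lambda v_\zeta$ with $w'\in M_F$ and $\lambda\in\IK$. Both $w$ and $v_\zeta$ lie in $K(H\cup\{p\})$, so $w'\in K(H)$ by \eqref{E:same}. Thus $\lambda v_\zeta\in N+K(H)$, which forces $\lambda=0$. Consequently, $w=w'\in N\cap K(H)=\{0\}$.
\end{proof}

\begin{lemma}\label{L:chain}
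Let $(H_\alpha)_{\alpha\leq\kappa}$ be an increasing family of subsets of $\BB$, with $H_0=\varnothing$ and with unions taken at limit ordinals. Suppose that, whenever $\alpha<\kappa$ and $H_\alpha$ is independent, either $H_{\alpha+1}=H_\alpha$ or $H_{\alpha+1}=H_\alpha\cup\{p\}$ for some $p$ that is safe for $H_\alpha$. Then every $H_\alpha$ is independent.
\end{lemma}

\begin{proof}
We use induction, and only a limit ordinal $\lambda$ needs an argument. Let $w\in N\cap K(H_\lambda)$. Then $w\in N(H_\beta)$ for some $\beta<\lambda$. For $\beta\leq\gamma\leq\lambda$ the number $\rho_{H_\gamma}(w)$ does not depend on $\gamma$: it is unchanged at successor steps by safety, and at a limit step it is the infimum of the earlier values. Hence $w\in N\cap K(H_\beta)=\{0\}$.
\end{proof}

\begin{proposition}\label{P:select}
There is a set $H\subset\BB$, whose elements have pairwise distinct labels, such that $E=N\oplus K(H)$.
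\end{proposition}

\begin{proof}
Write $\Gamma=\{v^\alpha\colon\alpha<\cc\}$ and define $H_\alpha$, with $|H_\alpha|\leq|\alpha|$, by recursion. At stage $\alpha$ the set $H_\alpha$ is independent by Lemma~\ref{L:chain}. If $v^\alpha\in N+K(H_\alpha)$, we add nothing. Otherwise Lemma~\ref{L:step}, applied to $v^\alpha$, gives a safe element $p_\zeta$ whose label has not been used, and we add it. In both cases $v^\alpha\in N+K(H_{\alpha+1})$. The set $H=H_\cc$ is independent by Lemma~\ref{L:chain}, and $N+K(H)$ contains $\Gamma$.
\end{proof}

We turn to the construction of the sequence. Let $Z$ be a separable infinite-dimensional Banach space. By Markushevich's theorem \cite[Proposition 1.f.3]{LT} there is a biorthogonal system $(z_i,z_i^*)_{i=1}^\infty$ in $Z\times Z^*$ such that $\|z_i\|=1$ and the $z_i$ span a dense subspace. Write
\[
Z(c,d]=\spn\{z_i\colon c<i\leq d\},\qquad Q_cx=\sum_{i\leq c}z_i^*(x)z_i.
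\]

\begin{lemma}\label{L:rep}
Let $c\geq0$. All sufficiently large $d$ have the following property: for every $x\in Z$ there is $x'\in Z(0,d]$ with $Q_cx'=Q_cx$ and $\|x-x'\|\leq3\dist(x,Z(0,c])$.
\end{lemma}

\begin{proof}
Let $Y=\overline{\spn}\{z_i\colon i>c\}$, so that $Y=\ker Q_c$. On the unit sphere of $Z(0,c]$ the functions $\dist(\cdot,Z(c,d])$ decrease, as $d\to\infty$, to the positive continuous function $\dist(\cdot,Y)$. By Dini's theorem, $\dist(\cdot,Z(c,d])\leq2\dist(\cdot,Y)$ on $Z(0,c]$ for large $d$. Given $x$, let $y\in Z(0,c]$ be a point nearest to $x$. Since $x-Q_cx\in Y$, we have $\dist(Q_cx-y,Y)\leq\|x-y\|$. So there is $w\in Z(c,d]$ with $\|Q_cx-y+w\|\leq2\|x-y\|$. Take $x'=Q_cx+w$.
\end{proof}

A \emph{labelled tree} in a set $D\subset\IN$ is a sequence of pairwise disjoint sets $T_r\subset D$ ($r\in\IN$), together with identifications $T_r=\prod_{j\leq r}(W_j\times\{0,1\})$, where each $W_j$ is a finite set with at least two elements. Every sequence $(\omega_j,\zeta_j)_{j=1}^\infty\in\prod_j(W_j\times\{0,1\})$ determines a \emph{branch}, namely the subset of $D$ formed by its initial segments. The \emph{label} of this branch is $(\zeta_j)_{j=1}^\infty$. A branch meets each $T_r$ in one point, and two distinct branches have finite intersection.

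\begin{proposition}\label{P:sequence}
Let $X$ be a separable infinite-dimensional Banach space and let $D\subset\IN$ be infinite. There are a sequence $(e_n)_{n=1}^\infty$ in $X$ and a labelled tree in $D$, omitting infinitely many points of $D$, with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{i} Condition \eqref{E:tails} holds.
\item\label{ii} For all $x\in X$ and $\zeta\in\Delta$ there are a branch $p$ with label $\zeta$ and $a\in\IK^\IN$ such that $S_na\to x$ as $n\to\infty$, $n\notin p$.
\item\label{iii} Let $F$ be a finite set of branches. If $M$ is a linear subspace of $\IK^\IN$ and every $a\in M$ satisfies
\[
\liminf_{n\to\infty}\|S_na\|=0\quad\text{and}\quad\sup\Big\{\|S_na\|\colon n\in D\setminus\bigcup F\Big\}<\infty,
\]
then $\dim M\leq|F|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Pick $u\in X$ and $u^*\in X^*$ with $u^*(u)=1$, and use the notation above for $Z=\ker u^*$. Let $(j_r)_{r=1}^\infty$ be a sequence in $\IN$ that takes every value infinitely often and satisfies $j_r\leq r$.

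We shall choose, for $i=1,2,\dots$ in turn, vectors $w_i\in Z(0,i-1]$ with $\|w_i\|\leq1$. As soon as $w_i$ is chosen we put
\[
y_i=\varepsilon_i(w_i+2^{-i}z_i),
\]
where $0<\varepsilon_i\leq2^{-i}$ is so small that
\begin{equation}\label{E:small}
|z_j^*(y_i)|\leq2^{-i}|z_j^*(y_j)|\qquad(j<i).
\end{equation}
This is possible because $z_j^*(y_j)=2^{-j}\varepsilon_j\neq0$. Note that $y_1,\dots,y_d$ is a basis of $Z(0,d]$ for every $d$, and that $\sum_i\|y_i\|<\infty$.

The choice is made in stages. Let $c_{-1}=c_0=0$. At the start of stage $r\geq1$ the vectors $w_i$ with $i\leq c_{r-1}$ are known, and we proceed as follows.
\begin{enumerate}[label=(\alph*)]
\item Choose $d_r\in D$, larger than $r$ and $c_{r-1}$, that has the property in Lemma~\ref{L:rep} for $c=c_{r-1}$. Put $w_{d_r}=z_{j_r}$, and $w_i=0$ for $c_{r-1}<i<d_r$.
\item\label{b} Choose $\delta_r\in(0,1)$ such that $\sum_{i\leq d_r}|\beta_i|\leq2^{-r}\delta_r^{-1}\|\sum_{i\leq d_r}\beta_iy_i\|$ for all scalars $\beta_i$. Let $W_r$ be a finite $\delta_r$-net in the unit sphere of $Z(c_{r-2},d_r]$.
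\item Choose a finite set $T_r\subset D$ with $\min T_r>d_r$ and identify it with $\prod_{j\leq r}(W_j\times\{0,1\})$. Put $c_r=\max T_r$. For $i\in T_r$ let $w_i$ be the $W_r$-coordinate of $i$. For the remaining $i\in(d_r,c_r]$ put $w_i=0$.
\end{enumerate}
This gives a labelled tree in $D$ that omits all the points $d_r$. Define
\[
e_n=u+\sum_{i\geq n}y_i\qquad(n\in\IN).
\]
To $a\in\IK^\IN$ we associate the sequence $s_n=a_1+\dots+a_n$; the map $a\mapsto s$ is a linear bijection of $\IK^\IN$. Since $e_i-e_{i+1}=y_i$, summation by parts gives
\begin{equation}\label{E:abel}
S_na=s_ne_{n+1}+\sum_{i\leq n}s_iy_i,\qquad u^*(S_na)=s_n.
\end{equation}

\emph{Proof of \ref{i}.} The closed span of $\{e_n\colon n\geq m\}$ contains $y_i$ for all $i\geq m$. Each $z_j$ is the limit of $y_{d_r}/\varepsilon_{d_r}$ along those $r$ for which $j_r=j$. So this closed span contains $Z$, and it also contains $e_m\notin Z$.\smallskip

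\emph{Proof of \ref{ii}.} As $X=Z\oplus\IK e_1$, we may assume that $x\in Z$. By Lemma~\ref{L:rep} there are $x_r\in Z(0,d_r]$ with $Q_{c_{r-1}}x_r=Q_{c_{r-1}}x$ and $x_r\to x$. Starting from $v_0=0$, we define recursively numbers $\lambda_r\geq0$, points $t_r\in T_r$, and vectors
\[
v_r=x_r+\lambda_r2^{-t_r}z_{t_r}.
\]
Suppose that $v_{r-1}$ is known, and put $g_r=x_r-v_{r-1}$. We have $v_{r-1}\in Z(0,c_{r-1}]$ and $Q_{c_{r-2}}v_{r-1}=Q_{c_{r-2}}x=Q_{c_{r-2}}x_r$, so $g_r\in Z(c_{r-2},d_r]$. Let $\lambda_r=\|g_r\|$, and choose $\omega_r\in W_r$ such that $h_r=g_r-\lambda_r\omega_r$ has norm at most $\lambda_r\delta_r$. Let $t_r=(\omega_j,\zeta_j)_{j\leq r}$. Then $w_{t_r}=\omega_r$, and therefore
\begin{equation}\label{E:incr}
v_r-v_{r-1}=h_r+\lambda_r\varepsilon_{t_r}^{-1}y_{t_r}.
\end{equation}
The set $p=\{t_r\colon r\in\IN\}$ is a branch with label $\zeta$. Since $\lambda_{r+1}\leq\|x_{r+1}-x_r\|+\lambda_r/2$, we have $\lambda_r\to0$, and so $v_r\to x$.

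By \ref{b}, $h_r$ is a linear combination of the $y_i$ whose coefficients have $\ell_1$-norm at most $2^{-r}\lambda_r$. Hence $\sum_rh_r=\sum_i\beta_iy_i$ for some $(\beta_i)\in\ell_1$, and both series converge absolutely. Put $s_i=\beta_i$ for $i\notin p$, and $s_{t_r}=\beta_{t_r}+\lambda_r\varepsilon_{t_r}^{-1}$. By \eqref{E:incr}, the series $\sum_is_iy_i$ converges in norm to $x$. Moreover, $s_n\to0$ outside $p$. As $(e_n)$ is bounded, \eqref{E:abel} gives \ref{ii}.\smallskip

\emph{Proof of \ref{iii}.} The choice of the $w_i$ ensures that
\begin{equation}\label{E:band}
j\leq c_{r-1}<i\ \text{ and }\ z_j^*(y_i)\neq0\quad\Longrightarrow\quad i\in T_r\cup\{d_k\colon k\geq r\}.
\end{equation}
Indeed, if $i\in T_k$ with $k>r$, then $w_i\in Z(c_{k-2},d_k]$ and $c_{k-2}\geq c_{r-1}$.

Let $a\in M$. By \eqref{E:abel}, the associated sequence $s$ is bounded on $D\setminus\bigcup F$, which contains every $d_k$. So by \eqref{E:band} the series $\sum_is_iz_j^*(y_i)$ converges absolutely for each $j$. Along some subsequence $S_na\to0$, and along it $s_n\to0$ and $\sum_{i\leq n}s_iy_i\to0$, again by \eqref{E:abel}. Hence $\sum_is_iz_j^*(y_i)=0$. The terms with $i<j$ vanish, so \eqref{E:small} yields
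\begin{equation}\label{E:rec}
|s_j|\leq\sum_{i>j,\ z_j^*(y_i)\neq0}2^{-i}|s_i|\qquad(j\in\IN).
\end{equation}

Suppose that $\dim M>|F|$. Then there is a space $M'$ of dimension $|F|+1$ consisting of such sequences $s$. For some $J$ the formula $|||s|||=\max_{j\leq J}|s_j|$ defines a norm on $M'$. As $M'$ is finite-dimensional, there is $C$ such that $|s_i|\leq C|||s|||$ for all $s\in M'$ and $i\in D\setminus\bigcup F$. Take any $r$ with $c_{r-1}\geq J$. The set $T_r\cap\bigcup F$ has at most $|F|$ points, so some $s\in M'$ with $|||s|||=1$ vanishes on it. Then $|s_i|\leq C$ on $T_r\cup\{d_k\colon k\geq r\}$. Put $\mu=\max\{|s_j|\colon j\leq c_{r-1}\}\geq1$. From \eqref{E:band} and \eqref{E:rec} we get
\[
\mu\leq\sum_{2\leq i\leq c_{r-1}}2^{-i}\mu+\sum_{i>c_{r-1}}2^{-i}C\leq\frac\mu2+2^{-c_{r-1}}C.
\]
Thus $1\leq2^{1-c_{r-1}}C$ for all large $r$, which is impossible.
\end{proof}

We now combine the two constructions. Let $\Xi$ be a non-empty set of cardinality at most $\cc$. For $\xi\in\Xi$ let $X_\xi$ be a separable infinite-dimensional Banach space and let $D_\xi\subset\IN$ be infinite, with $D_\xi\cap D_{\xi'}$ finite for $\xi\neq\xi'$. Apply Proposition~\ref{P:sequence} to each pair $(X_\xi,D_\xi)$. Denote the partial sums by $S_n^\xi$ and the set of branches by $\BB_\xi$, and let $\BB=\bigcup_\xi\BB_\xi$. Any two distinct members of $\BB$ have finite intersection. For $H\subset\BB$ let
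\[
\FF_H=\Big\{A\subset\IN\colon(\IN\setminus A)\setminus\bigcup F\text{ is finite for some finite }F\subset H\Big\}.
\]
This is a proper filter, because each tree omits infinitely many points of its set $D_\xi$.

Let $E_\xi$ be the space of all pairs $(x,a)\in X_\xi\times\IK^\IN$ such that $a$ is an $\FF_\BB$-expansion of $x$, and let $N_\xi$ consist of those pairs in which $x=0$. Form the algebraic direct sums $E=\bigoplus_\xi E_\xi$ and $N=\bigoplus_\xi N_\xi$, and let $\Gamma=\bigcup_\xi E_\xi$. For $v=(x^\xi,a^\xi)_{\xi\in\Xi}\in E$ and finite $F\subset\BB$ put
\[
q_n(v)=\max_\xi\|x^\xi-S_n^\xi a^\xi\|,\qquad\rho_F(v)=\limsup_{n\to\infty,\ n\notin\bigcup F}q_n(v).
\]
Since $\FF_H\subset\FF_\BB$, a sequence $a$ is an $\FF_H$-expansion of $x\in X_\xi$ if and only if $(x,a)\in E_\xi\cap K(H)$. Also, $K(H)=\bigoplus_\xi(E_\xi\cap K(H))$.

\begin{lemma}\label{L:system}
These data form a selection system.
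\end{lemma}

\begin{proof}
Let $F\subset\BB$ be finite. Branches outside $\BB_\xi$ meet $D_\xi$ in finite sets. Hence Proposition~\ref{P:sequence}\ref{iii} gives $\dim(N_\xi\cap N(F))\leq|F\cap\BB_\xi|$. Summing over $\xi$, we obtain \ref{S1}.

For $v=(x,a)\in E_\xi$, Proposition~\ref{P:sequence}\ref{ii} provides the elements $p_\zeta$ and $v_\zeta$ required in \ref{S2}. The $p_\zeta$ are distinct. So it suffices to show, for a finite $F\subset\BB$ and a finite-dimensional $M\subset E$, that $\rho_{F\cup\{p\}}=\rho_F$ on $M$ for all but countably many $p\in\BB$.

For distinct $p,p'\in\BB$ the set $p\cap p'$ is finite, so
\begin{equation}\label{E:max}
\rho_F=\max\{\rho_{F\cup\{p\}},\rho_{F\cup\{p'\}}\}.
\end{equation}
Thus for each vector $v$ at most one $p$ satisfies $\rho_{F\cup\{p\}}(v)<\rho_F(v)$. On the finite-dimensional space $M_0=\{v\in M\colon\rho_F(v)<\infty\}$ all these seminorms are finite, hence continuous. Testing on a countable dense subset, we see that $\rho_{F\cup\{p\}}=\rho_F$ on $M_0$ for all but countably many $p$.

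Finally, let $p_1,\dots,p_m$ be distinct branches, and suppose that $v_j\in M\setminus M_0$ and $\rho_{F\cup\{p_j\}}(v_j)<\infty$ for $j\leq m$. The sequence $(q_n(v_j))_n$ is unbounded on $p_j\setminus\bigcup F$, and it is bounded on $p_i\setminus\bigcup F$ for $i\neq j$. So $v_1,\dots,v_m$ are linearly independent and $m\leq\dim M$. Hence $\rho_{F\cup\{p\}}=\infty$ on $M\setminus M_0$ for all but finitely many $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Choose $A\in\GG$ with infinite complement, and an almost disjoint family $(D_\xi)_{\xi<\cc}$ of infinite subsets of $\IN\setminus A$. Let $(X_\xi)_{\xi<\cc}$ list all separable infinite-dimensional Banach spaces over $\IK$ up to isometry. By Lemma~\ref{L:system} and Proposition~\ref{P:select}, there is $H\subset\BB$ with $E=N\oplus K(H)$. Then $E_\xi=N_\xi\oplus(E_\xi\cap K(H))$ for each $\xi$. By Proposition~\ref{P:sequence}\ref{ii}, every $x\in X_\xi$ is the first coordinate of an element of $E_\xi$. Therefore $x$ has exactly one $\FF_H$-expansion. Condition \eqref{E:tails} holds by Proposition~\ref{P:sequence}\ref{i}, and $\FF_H\subset\GG$ because all branches are disjoint from $A$.
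\end{proof}

For Theorem A$^\prime$ we use the following result \cite[Theorem 1.3]{Vid}. Here $\Delta^{\leq\omega}$ is the Polish space of finite and infinite sequences in $\Delta$.

\begin{quote}
\emph{Assume $V=L$. Let $P$ be an uncountable Polish space and let $R\subset\Delta^{\leq\omega}\times P\times\Delta$ be coanalytic. Suppose that for all $\sigma$ and $x$ the section $\{p\colon(\sigma,x,p)\in R\}$ is cofinal in the Turing degrees. Then there are a coanalytic set $H=\{p_\alpha\colon\alpha<\omega_1\}\subset\Delta$, an enumeration $P=\{x_\alpha\colon\alpha<\omega_1\}$, and enumerations $\sigma_\alpha\in\Delta^{\leq\omega}$ of the sets $\{p_\beta\colon\beta<\alpha\}$, such that $(\sigma_\alpha,x_\alpha,p_\alpha)\in R$ for all $\alpha<\omega_1$.}
\end{quote}

\begin{proof}[Proof of Theorem A$^\prime$]
We use the system of Lemma~\ref{L:system} for the single space $X$, with $D=\IN$. As a subset of the power set of $\IN$, the family $\BB$ is compact and naturally homeomorphic to $(\prod_rW_r)\times\Delta$. The first factor is a Cantor set. So we may identify $\BB$ with $\Delta$ by a homeomorphism that writes the label on the odd coordinates; then every branch computes its label. The filter $\FF_\BB$ is $\sigma$-compact, so $E$ and $N$ are Borel subsets of $X\times\IK^\IN$.

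For $\sigma\in\BB^{\leq\omega}$ let $H(\sigma)$ be the set of its terms. Let $R$ consist of all $(\sigma,x,p)\in\BB^{\leq\omega}\times X\times\BB$ such that
\begin{enumerate}[label=(\arabic*)]
\item\label{R1} $H(\sigma)$ is not independent, or
\item\label{R2} $p$ is safe for $H(\sigma)$ and $x$ has an $\FF_{H(\sigma)\cup\{p\}}$-expansion.
\end{enumerate}

We check that $R$ is coanalytic. The number $\rho_{H(\sigma)}(x,a)$ is a Borel function of $(\sigma,x,a)$. Safety is expressed by one universal quantifier over $a$ followed by a Borel condition, so it is coanalytic. By \ref{S1}, for countable $H$ the $\FF_H$-expansions of $0$ form a subspace of $\IK^\IN$ of at most countable dimension. Hence the non-zero $\FF_H$-expansions of $0$ form a $\sigma$-compact set, and so do the $\FF_H$-expansions of any given $x$. By the Arsenin--Kunugui theorem \cite[Theorem 18.18]{Kechris}, a Borel set with $\sigma$-compact sections has a Borel projection. So \ref{R1} and the second half of \ref{R2} are Borel conditions.

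Next we check that the sections are cofinal. Fix $\sigma$ and $x$; we may assume that $H=H(\sigma)$ is independent. Some $x'\in X$ has no $\FF_H$-expansion. Otherwise $(e_n)$ would be a basis with respect to the countably generated, hence analytic, filter $\FF_H$, and \eqref{E:tails} would contradict \cite[Theorem A]{RKS}. If $x$ itself has no $\FF_H$-expansion, take $x'=x$. Apply Lemma~\ref{L:step} to a pair $(x',a)\in E$. For all but countably many $\zeta$ it gives a branch with label $\zeta$ that satisfies \ref{R2}. Any given real is computable from uncountably many $\zeta$, so the section is cofinal in the Turing degrees.

Let $H=\{p_\alpha\colon\alpha<\omega_1\}$ be the coanalytic set given by the theorem quoted above, with $P=X$. By Lemma~\ref{L:chain}, the set $H$ and all the sets $\{p_\beta\colon\beta<\alpha\}$ are independent. So \ref{R2} holds at every stage, and $(e_n)$ is an $\FF_H$-basis. Since distinct branches have finite intersection,
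\[
A\in\FF_H\iff A\in\FF_\BB\ \text{ and }\ \forall_{p\in\BB}\ (p\setminus A\text{ is finite or }p\in H).
\]
Hence $\FF_H$ is coanalytic.
\end{proof}

\section{Proof of Theorem~\ref{T:B}}

We again apply Proposition~\ref{P:select}. The condition `outside finitely many branches' is now replaced by `modulo a finite-dimensional subspace', and the ultrafilter is used to choose that subspace.

\begin{proof}[Proof of Theorem~\ref{T:B}]
\emph{Step 1: the space and the sequence.} Let $T$ be the set of finite binary strings, and let $f_t\in\IK^T$ ($t\in T$) be the unit vectors. Let $V_r$ be the span of the $f_t$ with $t$ of length at most $r$, and let $P_r\colon\IK^T\to V_r$ be the coordinate projection. In this proof $\|\cdot\|$ is the $\ell_1$-norm on $V_r$, and distances refer to it.

Let $\NN_r$ be the set of norms $|\cdot|$ on $V_r$ that make it isometric to $\ell_1^{\dim V_r}$ and satisfy
\begin{equation}\label{E:norms}
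\frac{\|g\|}{2\,r!}\leq|g|\leq2\,r!\,\|g\|\qquad(g\in V_r).
\end{equation}
By the Arzel\`a--Ascoli theorem there is a finite set $\NN_r'\subset\NN_r$ such that every norm in $\NN_r$ is within a factor of $2$ of a norm in $\NN_r'$.

Split $\IN$ into consecutive intervals $I_1,I_2,\dots$ as follows: first come $(1!)^2$ intervals of \emph{rank} $1$, then $(2!)^2$ intervals of rank $2$, and so on, and an interval of rank $r$ has $|\NN_r'|$ elements. Let $r(k)$ be the rank of $I_k$, and put $r_n=r(k)$ for $n\in I_k$. For each $k$ enumerate $\NN'_{r(k)}$ as $(\|\cdot\|_n)_{n\in I_k}$. The space
\[
X=\Big(\bigoplus_{n=1}^\infty(V_{r_n},\|\cdot\|_n)\Big)_{\ell_1}
\]
is isometric to $\ell_1$. Let $J_n$ be the inclusion of the $n$th summand. The $n$th \emph{block} of our sequence consists of the vectors
\[
e_{n,t}=J_nf_t-J_{n-1}P_{r_{n-1}}f_t\qquad(t\text{ of length at most }r_n),
\]
where the second term is omitted for $n=1$. We list the blocks one after another.

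A family of coefficients is the same as a sequence of vectors $a_n\in V_{r_n}$. The corresponding partial sum at the end of the $n$th block is
\begin{equation}\label{E:blocks}
\sum_{m<n}J_m(a_m-P_{r_m}a_{m+1})+J_na_n.
\end{equation}
These sums converge to $x=(x_m)\in X$ along a filter if and only if $a_m-P_{r_m}a_{m+1}=x_m$ for all $m$ and $\|a_n\|_n\to0$ along the filter. The solutions of these equations are in bijection with $\phi\in\IK^T$ through
\[
a_n=a_n(x,\phi)=P_{r_n}\phi-\sum_{m<n}x_m.
\]
We shall find an ultrafilter $\UU_0$ such that
\begin{equation}\label{E:goal}
\text{for each $x\in X$ there is exactly one $\phi$ with }\lim_{n,\UU_0}\|a_n(x,\phi)\|_n=0.
\end{equation}
Our sequence is then a basis with respect to the image $\UU$ of $\UU_0$ under the map that sends $n$ to the position of the last vector of the $n$th block.

No coordinate functional of this basis is continuous. Indeed, fix $(n,t)$ and take $x=0$ and $\phi=f_t$. By \eqref{E:blocks}, for $m\geq n$ the vector $J_mf_t$ is a finite combination of the basis vectors in which $e_{n,t}$ has coefficient $1$. On the other hand, the norm $\|\cdot\|/r!$ belongs to $\NN_r$, so $\liminf_m\|f_t\|_m=0$.\smallskip

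\emph{Step 2: an auxiliary ultrafilter.} For $x\in X$ put
\[
\mu_r(x)=\sum_{m\colon r_m\leq r}\|x_m\|,\qquad\kappa_k(x)=(r(k)!)^2\sum_{m\in I_k}\|x_m\|_m.
\]
By \eqref{E:norms} and dominated convergence, $\mu_r(x)=o(r!)$. The average of $\kappa_k(x)$ over the intervals of rank $r$ is $\sum_{m\colon r_m=r}\|x_m\|_m$, which tends to $0$. So for any finitely many vectors $x$ there are arbitrarily large $k$ for which all the numbers $\kappa_k(x)$ are as small as we please. Hence there is an ultrafilter $\VV$ with $\lim_{k,\VV}\kappa_k(x)=0$ for all $x\in X$. Write $b_k(x,\phi)=a_{\min I_k}(x,\phi)$. By \eqref{E:norms},
\begin{equation}\label{E:quiet}
\|a_n(x,\phi)-b_k(x,\phi)\|_n\leq4\kappa_k(x)\qquad(n\in I_k).
\end{equation}

\emph{Step 3: the selection system.} Put
\[
\Phi=\Big\{\phi\in\IK^T\colon\lim_{k,\VV}\frac{\|P_{r(k)}\phi\|}{r(k)!}=0\Big\},\quad E=X\times\Phi,\quad N=\{0\}\times\Phi,\quad\Gamma=X\times\{0\}.
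\]
Let $\BB=X\times\Delta$, the label of $(x,\zeta)$ being $\zeta$. For $p=(x,\zeta)\in\BB$ define
\[
\beta_r=r!\,\Big(\frac{\mu_r(x)}{r!}+\frac1r\Big)^{1/2},\qquad\phi_p=\sum_{r\geq1}\beta_rf_{\zeta|r},\qquad g_k(p)=\frac{b_k(x,\phi_p)}{\beta_{r(k)}},
\]
where $\zeta|r$ is the initial segment of $\zeta$ of length $r$. Then $\beta_r=o(r!)$ and $\mu_r(x)=o(\beta_r)$. Also, $\sum_{i<r}\beta_i=O((r-1)!)=o(\beta_r)$. It follows that $\phi_p\in\Phi$ and
\begin{equation}\label{E:near}
\lim_{k\to\infty}\|g_k(p)-f_{\zeta|r(k)}\|=0.
\end{equation}
For finite $F\subset\BB$ and $v\in E$ let
\[
L_k(F)=\spn\{g_k(p)\colon p\in F\},\qquad\rho_F(v)=\lim_{k,\VV}\,r(k)!\,\dist(b_k(v),L_k(F)).
\]

To prove \ref{S1}, suppose that $\{0\}\times M\subset N(F)$ and $\dim M=|F|+1$. Choose $r_0$ such that $P_{r_0}$ is injective on $M$, and denote the Euclidean norm by $\|\cdot\|_{\rm e}$. By considering a basis of $M$, we find $C>0$ and $A\in\VV$ such that
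\[
r(k)!\,\dist(P_{r(k)}\phi,L_k(F))\leq C\|P_{r_0}\phi\|_{\rm e}\qquad(\phi\in M,\ k\in A).
\]
Take $k\in A$ with $r(k)>\max\{r_0,C\}$. As $\dim L_k(F)<\dim M$, there is a non-zero $\phi\in M$ such that $P_{r(k)}\phi$ is orthogonal to $L_k(F)$. Since $\|\cdot\|\geq\|\cdot\|_{\rm e}$, the distance above is at least $\|P_{r(k)}\phi\|_{\rm e}\geq\|P_{r_0}\phi\|_{\rm e}>0$. This is a contradiction.

To prove \ref{S2} for $v=(x,0)$, take $p_\zeta=(x,\zeta)$ and $v_\zeta=(x,\phi_{p_\zeta})$. Clearly $\rho_{\{p_\zeta\}}(v_\zeta)=0$. Let $F\subset\BB$ be finite, let $M\subset E$ be finite-dimensional, and put
\[
G_k=L_k(F)+b_k(M),\qquad\gamma_k(t)=\sup\{|g(t)|\colon g\in G_k,\ \|g\|\leq1\}.
\]
If $(h_i)$ is an Auerbach basis of $G_k$, then $\gamma_k(t)\leq\sum_i|h_i(t)|$. Hence $\sum_t\gamma_k(t)\leq|F|+\dim M$. Distinct points of $\Delta$ have eventually distinct initial segments, so $\lim_{k,\VV}\gamma_k(\zeta|r(k))=0$ for all but countably many $\zeta$. Fix such a $\zeta$, and write $t=\zeta|r(k)$. For large $k$, \eqref{E:near} gives $\|g_k(p_\zeta)-f_t\|\leq1$. Then for all $g\in G_k$ and $\lambda\in\IK$,
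\[
\|g-\lambda g_k(p_\zeta)\|\geq\|g-\lambda f_t\|-|\lambda|\geq\|g\|-2|g(t)|\geq(1-2\gamma_k(t))\|g\|.
\]
Applying this to $g\in b_k(w)+L_k(F)$, we get $\rho_{F\cup\{p_\zeta\}}(w)=\rho_F(w)$ for every $w\in M$.

By Proposition~\ref{P:select}, there is $H\subset\BB$ with pairwise distinct labels such that $E=N\oplus K(H)$.\smallskip

\emph{Step 4: the ultrafilter.} Let $F\subset H$ be finite, let $k$ be large, and write $r=r(k)$. The strings $\zeta|r$, for $(x,\zeta)\in F$, are pairwise distinct; let $\Lambda$ be the set of these strings. Define an operator $U$ on $V_r$ by $Uf_{\zeta|r}=g_k(p)$ for $p=(x,\zeta)\in F$, and $Uf_t=f_t$ for $t\notin\Lambda$. By \eqref{E:near}, $\|U-I\|\leq1/2$, so $\|U\|\leq2$ and $\|U^{-1}\|\leq2$. Therefore
\[
|g|=\frac1{r!}\sum_{t\in\Lambda}|(U^{-1}g)(t)|+r!\sum_{t\notin\Lambda}|(U^{-1}g)(t)|
\]
is a norm in $\NN_r$. The second sum equals $\dist(U^{-1}g,U^{-1}L_k(F))$. So there is $n=n_F(k)\in I_k$ such that
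\begin{equation}\label{E:test}
\tfrac14\,r!\dist(g,L_k(F))\leq\|g\|_n\leq4\,r!\dist(g,L_k(F))+\frac{4\|g\|}{r!}\qquad(g\in V_r).
\end{equation}
For the finitely many remaining $k$, choose $n_F(k)\in I_k$ arbitrarily. Put
\[
\tau_F(x,\phi)=\lim_{k,\VV}\|a_{n_F(k)}(x,\phi)\|_{n_F(k)}.
\]
If $\phi\in\Phi$, then $\lim_{k,\VV}\|b_k(x,\phi)\|/r(k)!=0$. So \eqref{E:quiet} and \eqref{E:test} give
\[
\tfrac14\rho_F(x,\phi)\leq\tau_F(x,\phi)\leq4\rho_F(x,\phi).
\]
If $\phi\notin\Phi$, then \eqref{E:norms} and $\mu_r(x)=o(r!)$ give
\[
\tau_F(x,\phi)\geq\frac12\lim_{k,\VV}\frac{\|P_{r(k)}\phi\|}{r(k)!}>0,
\]
and this lower bound does not depend on $F$.

Let $\WW$ be an ultrafilter on the set of finite subsets of $H$ that contains all the sets $\{F\colon F\supset F_0\}$. Define
\[
\UU_0=\big\{A\subset\IN\colon\{F\colon n_F^{-1}(A)\in\VV\}\in\WW\big\}.
\]
This is an ultrafilter containing the cofinite sets, and $\lim_{n,\UU_0}\|a_n(x,\phi)\|_n=\lim_{F,\WW}\tau_F(x,\phi)$. Since $\lim_{F,\WW}\rho_F=\rho_H$, the limit is zero exactly when $(x,\phi)\in K(H)$. Now \eqref{E:goal} follows from $E=N\oplus K(H)$.
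\end{proof}

\section{Closing remarks}\label{S:closing}

It is pointed out in \cite[Section 1.2]{ARTT} that a sequence which is a basis with respect to two filters might have two different systems of coordinate functionals. Our construction shows that this does happen.

\begin{mainth}\label{T:C}
Every separable infinite-dimensional Banach space contains a sequence that is a basis with respect to each of two filters, with different coordinate functionals.
\end{mainth}

\begin{proof}
Use the system of Lemma~\ref{L:system} for the given space alone. The empty set is independent, while $(e_n)$ is not a Schauder basis by \eqref{E:tails}. So some vector $x$ has no expansion with respect to the Fr\'echet filter $\FF_\varnothing$. Take $v=(x,a)\in E$. By Lemma~\ref{L:step} there are $\zeta\neq\zeta'$ such that $p_\zeta$ and $p_{\zeta'}$ are both safe for $\varnothing$. The recursion in Proposition~\ref{P:select} can start with either of them. This gives two filters for which $(e_n)$ is a basis, and the expansions of $x$ are the second coordinates of $v_\zeta$ and $v_{\zeta'}$, respectively. If these were equal, then \eqref{E:max} would give $\rho_\varnothing(v_\zeta)=0$, contrary to the choice of $x$.
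\end{proof}

Condition \eqref{E:tails} cannot be added to Theorem~\ref{T:B}. Indeed, suppose that $(e_n)$ satisfies \eqref{E:tails}. By compactness there are $1=m_0<m_1<\cdots$ such that every $v\in\spn\{e_n\colon n\leq m_k\}$ lies within $\|v\|/2$ of $\spn\{e_n\colon m_k<n\leq m_{k+1}\}$. An ultrafilter contains the union of the intervals $(m_k,m_{k+1}]$ over all $k$ of one parity. Put $a_1=1$ and $a_n=0$ on these intervals. On each of the other intervals, choose the coefficients so as to reduce the norm of the partial sum by at least half. The result is a non-trivial expansion of zero.\smallskip

Two questions remain. Step 2 in the proof of Theorem~\ref{T:B} relies on the $\ell_1$-sum, and we do not know whether the theorem holds in other classical spaces.

\begin{question}
Does $\ell_2$ have a basis with respect to an ultrafilter whose coordinate functionals are not all continuous?
\end{question}

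By Theorem~\ref{T:A}, the existence of a filter basis imposes no restriction on a separable infinite-dimensional space. Our method says nothing about filter bases with continuous functionals.

\begin{question}
Does every separable infinite-dimensional Banach space have a filter basis with continuous coordinate functionals?
\end{question}

\begin{thebibliography}{99}

\bibitem{ARTT} A.~Avil\'es, C.~Rosendal, M.~A.~Taylor, and P.~Tradacete, Coordinate systems in Banach spaces and lattices, arXiv:2406.11223.

\bibitem{CGK} J.~Connor, M.~Ganichev, and V.~Kadets, A characterization of Banach spaces with separable duals via weak statistical convergence, \emph{J. Math. Anal. Appl.} \textbf{244} (2000), 251--261.

\bibitem{GanichevKadets} M.~Ganichev and V.~Kadets, Filter convergence in Banach spaces and generalized bases, in: \emph{General Topology in Banach Spaces}, T.~Banakh (ed.), Nova, 2001, 61--69.

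\bibitem{Hrushovski} E.~Hrushovski, A new strongly minimal set, \emph{Ann. Pure Appl. Logic} \textbf{62} (1993), 147--166.

\bibitem{KS} T.~Kania and J.~Swaczyna, Large cardinals and continuity of coordinate functionals of filter bases in Banach spaces, \emph{Bull. Lond. Math. Soc.} \textbf{53} (2021), 231--239.

\bibitem{Kechris} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, New York, 1995.

\bibitem{Kochanek} T.~Kochanek, $\mathcal F$-bases with brackets and with individual brackets in Banach spaces, \emph{Studia Math.} \textbf{211} (2012), 259--268.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces I}, Springer, Berlin, 1977.

\bibitem{MartinSolovay} D.~A.~Martin and R.~M.~Solovay, Internal Cohen extensions, \emph{Ann. Math. Logic} \textbf{2} (1970), 143--178.

\bibitem{Miller} A.~W.~Miller, Infinite combinatorics and definability, \emph{Ann. Pure Appl. Logic} \textbf{41} (1989), 179--203.

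\bibitem{RKS} N.~de~Rancourt, T.~Kania, and J.~Swaczyna, Continuity of coordinate functionals of filter bases in Banach spaces, \emph{J. Funct. Anal.} \textbf{284} (2023), 109869; arXiv:2203.15123.

\bibitem{Vershynin} R.~Vershynin, On constructions of strong and uniformly minimal M-bases in Banach spaces, \emph{Arch. Math.} \textbf{74} (2000), 50--60.

\bibitem{Vid} Z.~Vidny\'anszky, Transfinite inductions producing coanalytic sets, \emph{Fund. Math.} \textbf{224} (2014), 155--174; arXiv:1209.4267.

\end{thebibliography}

\end{document}
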